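# On the Jointly Optimal Design of Underwater Quantum Key Distribution Systems with Time-Gated SPADs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we jointly optimize the transmitter, bit period, field of view (FoV) and gate time of an underwater quantum key distribution link. We derive three explicit bounds on the scattered light, which cover all scattering orders and use no small-angle approximation. They give a lower bound on the quantum bit error rate (QBER) of every design. A closed-form design approaches this bound, with intersymbol interference included, whenever the background exceeds an explicit threshold. At any background level it is within a factor of 2.6 of the optimum on the clear-ocean links studied by Raouf and Uysal. With their gate times, it lowers their best QBER at each distance more than 500-fold in the narrow-FoV limit and raises the key rate at least 11-fold. Finally, we show that an ideal matched field stop improves each of their wide-beam results at least eightfold.

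## I. Introduction

Quantum key distribution (QKD) through water is a candidate for securing links between submerged vehicles and sensors. Its single photon avalanche diodes (SPADs) receive few signal photons, and scattering spreads these in both time and angle. A longer gate or a wider FoV recovers more of them but admits more background light. A shorter bit period raises the key rate but lets late photons cause intersymbol interference (ISI).

These trade-offs have mainly been studied by simulation. For example, Shi *et al.* [2] found that a small aperture and FoV suppress the QBER and that most received photons are then unscattered. Zhao *et al.* [3] also found unscattered photons to dominate in their experimental link. Jiang *et al.* [4] optimized the gate time at a fixed FoV and bit period. The closest work is that of Raouf and Uysal [1]. They chose the bit period and the FoV so that each retains 99.9% of the simulated arrivals, and then searched for the best gate. Recent underwater analyses [5], [6] treat finite keys and other protocols but keep these three parameters fixed. Outside the underwater setting, detection windows have been optimized in [7], [8], and jointly with spectral filters in [9]. To our knowledge, no earlier work bounds the best QBER over all designs in a multiply scattering channel.

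In this paper, we prove such a bound and give a design that approaches it. Narrow-field reception is not a new idea [2], nor is the separation of ballistic and scattered light [10], [11]. Our contribution is to prove when discarding the scattered light is optimal, how little it costs otherwise, and how much ISI remains when the bit period is shortened.

Section II states the design problem, and Section III derives the channel bounds. Section IV contains the optimality results and the comparison with [1]. Section V concludes.

## II. System Model

We keep the BB84 model of [1]. In each bit period $\Delta t$, Alice launches one photon from the plane $z=0$. Bob accepts it if it first reaches the plane $z=L$ inside an aperture of radius $R$, with an angle of arrival of at most $\Omega$. A path of length $S$ has delay $(S-L)/c_n$, where $c_n$ is the speed of light in water. Scattering is assumed to preserve polarization.

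Let $\gamma$ be the probability that the photon is accepted with a delay of at most the gate time $\Delta t'$, and write $w=1-\cos\Omega$. The mean noise count per detector is

$$n_N=I_{dc}\Delta t+b\,w\,\Delta t'. \tag{1}$$

Here $I_{dc}$ is the dark count rate, and $b$ is the background coefficient, equal to $\pi R_dA\lambda\Delta\lambda/(4h_pc_0)$ in the notation of [1].

Since we will shorten the bit period, we must also count ISI. Let $\gamma_I$ be the probability that a photon is accepted during the gate of a later bit. Such a photon survives sifting with probability $1/2$ and is then wrong with probability $1/2$. Hence

$$\mathrm{QBER}=\frac{n}{\gamma/2+2n}=\mathcal Q\!\left(\frac n\gamma\right),\qquad n=n_N+\frac{\gamma_I}{4},\qquad \mathcal Q(x)=\frac{2x}{1+4x}. \tag{2}$$

Setting $\gamma_I=0$ gives the objective of [1]. Our lower bounds on the QBER discard $\gamma_I$ and our upper bounds keep it, so both hold under either convention. The function $\mathcal Q$ is increasing, and $\mathcal Q(cx)\le c\,\mathcal Q(x)$ for $c\ge1$.

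The hardware sets a shortest gate $\tau>0$, a shortest bit period $T\ge\tau$ and a smallest FoV $\Omega_0>0$. We call a design *admissible* if

$$\Delta t\ge T,\qquad \tau\le\Delta t'\le\Delta t,\qquad \Omega\ge\Omega_0 .$$

The distribution of launch points and directions is arbitrary. In particular, it may be that of [1], where photons leave a circle of radius $r_0$ in a meridian plane, at an angle $\theta_0$ uniform on $[-\theta_{0,\max},\theta_{0,\max}]$.

## III. Channel Modelling Approach

We analyze the transport process sampled by the Monte Carlo method of [1], [12]. Let $\alpha>0$, $\beta>0$ and $\varsigma=\alpha+\beta$ be the absorption, scattering and extinction coefficients, and put $\gamma_0=e^{-\varsigma L}$. Scattering events occur at rate $\beta$ per unit length, and a path of length $S$ has weight $e^{-\alpha S}$.

A path with $m$ scatterings has directions $u_0,\dots,u_m$ and segment lengths $s_0,\dots,s_m$, where $s_m$ is fixed by arrival at $z=L$. A set $\mathcal E$ of such paths has expected weight

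$$\beta^m\,\mathbb E\int \mathbf 1_{\mathcal E}\,e^{-\varsigma S}\prod_{i=1}^m p(u_{i-1}\cdot u_i)\,du_i\,ds_{i-1}, \tag{3}$$

where the expectation is over the launch. We write $S'=S-s_m$, so that $S\ge\max(L,S')$. A simulator's weight cutoff only removes scattered photons and leaves all our bounds valid.

The phase function is the two-term Henyey–Greenstein model [13], normalized on the sphere:

$$p=af_g+(1-a)f_{-g_B},\qquad f_G(u\cdot u')=\frac{1-G^2}{4\pi\left[(1-G)^2+G|u-u'|^2\right]^{3/2}}, \tag{4}$$

with $0<g_B<g<1$. The maximum of $f_G$ is $h(|G|)$, where $h(G)=(1+G)/[4\pi(1-G)^2]$ is increasing.

We use two classical facts [14]. Rotation-invariant kernels on the sphere commute, because they are diagonal in spherical harmonics. Also, $f_G$ has Legendre moments $G^l$, so $f_G*f_{G'}=f_{GG'}$. Thus $p=f_g*q$ for the probability kernel $q=a\,\mathrm{id}+(1-a)f_{-g_B/g}$. It follows that the direction after $m$ scatterings has density at most $h(g^m)$.

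We first bound the signal gained by opening the FoV or the gate.

**Lemma 1.** *For every launch distribution and every $\Delta t'\ge\tau$,*

$$\gamma\le\gamma_0\left(1+\kappa\,\frac{w\Delta t'}{\tau}\right),\qquad \kappa=2\pi\left[P(L)+\beta c_n\tau\,h(g)e^{\beta L}\right], \tag{5}$$

*where $P(S)=\sum_{m\ge1}h(g^m)(\beta S)^m/m!$.*

*Proof.* Unscattered photons contribute at most $\gamma_0$. For $m\ge1$, replace $e^{-\varsigma S}$ in (3) by $e^{-\varsigma\max(L,S')}$. Keep only the FoV constraint and the condition $S'\le L+c_n\Delta t'$. The direction and length integrals then separate, and the former is at most $2\pi w\,h(g^m)$. Summing over $m$ bounds the scattered weight by

$$2\pi w\left[\gamma_0P(L)+\int_L^{L+c_n\Delta t'}e^{-\varsigma S}P'(S)\,dS\right].$$

Since $P'(S)\le\beta h(g)e^{\beta S}$, the integrand is at most $\beta h(g)e^{\beta L}\gamma_0$. Now use $\Delta t'/\tau\ge1$. ∎

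Next, the finite aperture limits this gain even when the FoV is fully open.

**Lemma 2.** *Let $\rho=R+c_nT<L$ and $D=\rho\sqrt g/(1-g)$. For every launch distribution and every FoV, $\gamma\le M\gamma_0\max(1,\Delta t'/T)$, where*

$$M=e^{\beta\rho}\left[1+\frac{1+g}{2g}\,\beta\int_0^Le^{\beta y}\left(1-\frac{y}{\sqrt{y^2+D^2}}\right)dy\right]. \tag{6}$$

*Proof.* Every received photon has weight at most $e^{-\alpha L}$. Those that travel a length $L-\rho$ without scattering therefore contribute at most $\gamma_0e^{\beta\rho}$.

For the others, split the gate into $k_0=\max(1,\lfloor\Delta t'/T\rfloor)$ equal windows, each shorter than $2T$. Fix a window, and let $S^*\ge L$ be the path length corresponding to its midpoint. Continue every path through the receiver plane as if the receiver were absent. At path length $S^*$, a photon received in this window lies in the ball of radius $\rho$ about the aperture centre.

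Condition on the launch and on a first scattering at path length $L-\rho-y$, with $y>0$. This point is at least $\rho+y$ from the aperture centre. Let $V$ be the displacement from it to the position at $S^*$. For reception, $V$ must point into a fixed cap whose half-angle satisfies $\sin\theta\le\rho/(\rho+y)$. Hence $2(1-\cos\theta)\le\tan^2\theta\le\rho^2/y^2$.

The direction of $V$ is obtained from $u_1$ by a rotation-invariant kernel $K$, and so from $u_0$ by $f_g*q*K$. By commutativity we may apply $f_g$ last. Since $f_g$ decreases with angle, the cap has probability at most that of an equal cap centred on the peak of $f_g$. Integrating (4), this probability is

$$\frac{1+g}{2g}\left[1-\frac{1-g}{\sqrt{(1-g)^2+2g(1-\cos\theta)}}\right]\le\frac{1+g}{2g}\left[1-\frac{y}{\sqrt{y^2+D^2}}\right].$$

Multiply by $e^{-\alpha L}$ and integrate against the density $\beta e^{-\beta(L-\rho-y)}$ of the first scattering. Adding the $k_0$ windows and the first contribution gives $\gamma\le k_0M\gamma_0$. ∎

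The last bound replaces the 99.9% rule for the bit period. It uses the fact that a late photon must turn away from the axis and then turn back into the FoV.

**Lemma 3.** *Put $\ell=c_n\Delta t$, $\Lambda=L+\ell$, $\tilde\beta=a\beta g^{-3/2}$ and $\tilde\alpha=\varsigma-\tilde\beta$. Suppose that $\tilde\alpha>0$, that $w<\ell/(2\Lambda)$, and that all launch angles are at most $\Omega$. Then $\gamma_I\le wJ$ with $J=J_F+J_B$, where*

$$J_F=\xi Z\,\frac{(1-g)^2\tilde\beta^2\Lambda^4}{24\,\ell^2}\,e^{\tilde\beta\ell-\tilde\alpha L},\qquad J_B=2\pi h(g_B)(1-a)\beta\varsigma\left(\frac L\alpha+\frac1{\alpha^2}\right)e^{-\alpha L}, \tag{7}$$

$$\xi=\left(1-\sqrt{\frac{2w\Lambda}{\ell}}\right)^{-6},\qquad Z=\frac{\pi^2}6+\frac\ell\Lambda\left[4\ln\!\left(1+\frac1{\tilde\alpha\ell}\right)+\frac6{\tilde\alpha\Lambda}+\frac4{(\tilde\alpha\Lambda)^2}+\frac2{(\tilde\alpha\Lambda)^3}\right].$$

*Proof.* We bound the weight of all accepted paths with $S-L\ge\ell$. Expand each factor $p$ in (3) into its two lobes.

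*Terms with a backward lobe.* At order $m$ their coefficients sum to $1-a^m$, and each gives $u_m$ a density of at most $h(g_B)$. Let $B(S)=e^{\beta S}-e^{a\beta S}$. Separating the integrals as in Lemma 1 bounds their total by

$$2\pi w\,h(g_B)\int_0^\infty e^{-\varsigma\max(L,S)}B'(S)\,dS=2\pi w\,h(g_B)\,\varsigma\int_L^\infty e^{-\varsigma S}B(S)\,dS .$$

Since $B(S)\le(1-a)\beta Se^{\beta S}$, this is at most $wJ_B$.

*Terms with forward lobes only.* Let $\nu_j=1-u_{j,z}$, so that $S-L=\sum_js_j\nu_j$ exactly. Fix $k\ge1$ and consider paths with $k\ell\le S-L<(k+1)\ell$. With $\sigma_k=k\ell/[2(L+k\ell)]$,

$$\sum_js_j(\nu_j-\sigma_k)=(1-\sigma_k)(S-L)-\sigma_kL\ge k\ell/2 .$$

Because $\nu_0,\nu_m\le w<\sigma_1\le\sigma_k$, every such path satisfies

$$1\le\frac2{k\ell}\sum_{j=1}^{m-1}s_j(\nu_j-\sigma_k)_+ . \tag{8}$$

We insert (8) into (3) and bound the direction and length integrals of each term.

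By (4) and $1-g^{2j}\le2j(1-g)$,

$$f_{g^j}(u\cdot u')\le\frac{j(1-g)g^{-3j/2}}{2\pi|u-u'|^3}.$$

If $\nu_j\ge\sigma_k$, the triangle inequality shows that $|u_j-u_0|$ and $|u_j-u_m|$ are both at least $\sqrt{2\nu_j}\,(1-\sqrt{w/\sigma_1})$. Apply the last display to the first $j$ and to the last $m-j$ scatterings. The direction integral is then at most

$$\xi\,\frac{j(m-j)(1-g)^2a^m}{4\pi^2g^{3m/2}}\;2\pi w\int_{\sigma_k}^\infty\frac{\nu-\sigma_k}{(2\nu)^3}\,2\pi\,d\nu=\frac{w\,\xi\,j(m-j)(1-g)^2a^m}{16\,\sigma_k\,g^{3m/2}} .$$

The length integral, including the factor $s_j$, is at most $e^{-\varsigma(L+k\ell)}(\Lambda+k\ell)^{m+1}/(m+1)!$.

Now use $\sum_jj(m-j)=(m+1)m(m-1)/6$ and sum over $m\ge2$. The paths with index $k$ contribute at most

$$w\,\xi\,\frac{(1-g)^2\tilde\beta^2(\Lambda+k\ell)^4}{24\,k^2\ell^2}\,e^{\tilde\beta\ell-\tilde\alpha(L+k\ell)} .$$

Finally, expand $(1+k\ell/\Lambda)^4$ and put $t=\tilde\alpha\ell$. For $i=-2,-1,0,1,2$, the sums $\sum_{k\ge1}k^ie^{-kt}$ are at most $\pi^2/6$, $\ln(1+1/t)$, $1/t$, $1/t^2$ and $2/t^3$, respectively. The sum over $k$ is therefore at most $wJ_F$. ∎

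## IV. Analytical Results and Discussion

We first determine the optimal QBER and key rate. We then evaluate the bounds for the links of [1], and finally turn to the effect of beam width and divergence. Throughout,

$$n_0=I_{dc}T,\qquad w_0=1-\cos\Omega_0,\qquad b_0=\kappa n_0/\tau,\qquad \eta=\min(1,b/b_0).$$

**Theorem 1.**

*(a) Every admissible design satisfies*

$$\mathrm{QBER}\ge\mathcal Q\!\left(\frac{n_0}{\gamma_0}\cdot\frac{1+\eta(M-1)}{M}\right). \tag{9}$$

*If $b\ge b_0$, it also satisfies*

$$\mathrm{QBER}\ge\mathcal Q\!\left(\frac{n_0+b\tau w_0}{\gamma_0(1+\kappa w_0)}\right). \tag{10}$$

*(b) Take a collimated beam with $r_0<R$ and $(\Delta t,\Omega,\Delta t')=(T,\Omega_0,\tau)$. Under the conditions of Lemma 3,*

$$\mathrm{QBER}\le\mathcal Q\!\left(\frac{n_0+b\tau w_0+w_0J/4}{\gamma_0}\right). \tag{11}$$

*(c) As $\Omega_0\to0$, the QBER of this design tends to*

$$Q^*=\frac{2I_{dc}T}{e^{-\varsigma L}+4I_{dc}T}. \tag{12}$$

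*For $b\ge b_0$, $Q^*$ is the infimum over all transmitters, all FoVs and all admissible timings. For $b<b_0$, it exceeds that infimum by a factor of at most $M/[1+\eta(M-1)]\le M$.*

*Proof.* Put $r=\Delta t/T\ge\max(1,\Delta t'/T)$ and $y=w\Delta t'/(r\tau)$. By (1), $n\ge r(n_0+b\tau y)\ge rn_0(1+\eta\kappa y)$. By Lemmas 1 and 2, $\gamma\le r\gamma_0\min(1+\kappa y,M)$. Hence

$$\frac n\gamma\ge\frac{n_0}{\gamma_0}\cdot\frac{1+\eta\kappa y}{\min(1+\kappa y,M)} .$$

The right side is nonincreasing in $y$ up to $\kappa y=M-1$ and nondecreasing afterwards. This gives (9).

For (10), take instead $y=w\Delta t'/\tau\ge w_0$. Lemma 1 gives $n/\gamma\ge(n_0+b\tau y)/[\gamma_0(1+\kappa y)]$, which is nondecreasing in $y$ when $b\ge b_0$.

In (b), every unscattered photon is accepted, so $\gamma\ge\gamma_0$, and Lemma 3 gives (11). As $w_0\to0$, Lemmas 1 and 3 give $\gamma\to\gamma_0$ and $n\to n_0$. Together with (9), this proves (c). ∎

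Perfect collimation is not required in (b). The same proof allows $\theta_{0,\max}\le\Omega_0$ whenever the unscattered beam fits the aperture and the gate, with $\gamma_0$ replaced by $\exp(-\varsigma L\sec\theta_{0,\max})$.

We next show that the low QBER is not obtained at the expense of throughput. With $H$ the binary entropy, the asymptotic BB84 secret fraction is $1-2H(\mathrm{QBER})$ [15]. The key rate is thus $\mathcal R=\varphi_+(\gamma,n)/\Delta t$, where $\varphi=N-2NH(n/N)$, $N=\gamma/2+2n$ and $\varphi_+=\max(\varphi,0)$.

**Theorem 2.** *As $\Omega_0\to0$, the key rate of the design in Theorem 1(b) tends to $\mathcal R^*=\varphi_+(\gamma_0,n_0)/T$, which is at least $\gamma_0[1-2H(Q^*)]/(2T)$. Every admissible design has $\mathcal R\le M\gamma_0/(2T)$. If $b\ge0.071\,\kappa\gamma_0/\tau$, every admissible design has $\mathcal R\le\mathcal R^*$.*

*Proof.* The limit follows by continuity. Since $H(Q)\ge Q$ on $[0,1/2]$, we have $\varphi\le\gamma/2$, and Lemma 2 gives the second claim.

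For the last claim, put $Q=n/N$. Then $\partial_\gamma\varphi=\tfrac12+\log_2(1-Q)$ and $\partial_n\varphi=2+2\log_2[Q(1-Q)]$. As $\varphi>0$ only for $Q<0.1101$, the function $\varphi_+$ is nondecreasing in $\gamma$ and nonincreasing in $n$. Concavity of $H$ makes $\varphi_+$ convex, and it is homogeneous of degree one, so it is subadditive. With $y=w\Delta t'/\tau$, Lemma 1 gives

$$\varphi_+(\gamma,n)\le\varphi_+(\gamma_0,n_0)+y\,\varphi_+(\kappa\gamma_0,b\tau).$$

The last term vanishes because $\mathcal Q(0.071)>0.1101$. Now divide by $\Delta t\ge T$. ∎

We now evaluate these formulas with the parameters of Table I. The split of $\varsigma$ into $\alpha$ and $\beta$ is not stated in [1]. At fixed $\varsigma$, the constants $\kappa$, $M$ and $J$ all increase with $\beta$, so our values cover every $\beta\le0.08\ \mathrm m^{-1}$. This includes the customary clear-ocean value of $0.037\ \mathrm m^{-1}$.

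**Table I.** Parameters used in the evaluation.

| Parameter | Value |
|---|---|
| $\varsigma$, $R$, $I_{dc}$, as in [1] | $0.151\ \mathrm m^{-1}$, 10 cm, 60 Hz |
| $g$, $g_B$, $a$, from the mean cosine 0.9675 of [1] | 0.9864, 0.698, 0.9888 |
| $\beta$, $c_n$ | $0.08\ \mathrm m^{-1}$, 0.2254 m/ns |

For $\kappa$ we use $h(g^m)\le h(g)g^{1-m}/m^2$, which follows from the AM–GM inequality. For $M$, the cases in Table II have $\rho\le0.106$ m and $D\le7.75$ m. Chebyshev's integral inequality then shows that successive 10 m intervals contribute at most 0.625, 0.328, 0.282 and 0.326 to $\beta$ times the integral in (6).

Table II compares three designs with the collimated entries of [1], which are the best reported there at each distance. All the QBER values of our designs hold for every $b\le10^7\ \mathrm s^{-1}$.

**Table II.** Collimated links. Our values include ISI, and bounds are rounded up.

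| | $L=10$ m | 20 m | 30 m | 40 m |
|---|---|---|---|---|
| **Design of [1]:** $\Delta t$ (ns), $\Omega$, $\Delta t'$ (ps) | 0.06, 18°, 3 | 0.16, 20°, 6 | 0.38, 23°, 14 | 0.73, 26°, 25 |
| QBER in [1] | $8.42\times10^{-7}$ | $1.21\times10^{-5}$ | $1.25\times10^{-4}$ | $8.84\times10^{-4}$ |
| **A:** $T=\tau=$ gate of [1], $\Omega_0\to0$ | | | | |
| $Q^*$ | $1.63\times10^{-9}$ | $1.48\times10^{-8}$ | $1.56\times10^{-7}$ | $1.26\times10^{-6}$ |
| $M\le$ | 1.65 | 1.98 | 2.27 | 2.60 |
| $b_0\ (\mathrm s^{-1})\le$ | $2.9\times10^5$ | $6.6\times10^5$ | $1.2\times10^6$ | $1.9\times10^6$ |
| **B:** timing of [1], $\Omega=0.1$ mrad | | | | |
| $J\le$ | 2.6 | 2.8 | 1.3 | 0.58 |
| QBER $\le$ | $6.3\times10^{-8}$ | $5.4\times10^{-7}$ | $4.6\times10^{-6}$ | $3.8\times10^{-5}$ |
| **C:** $T=1$ ns, $\tau=200$ ps, $\Omega_0=0.5$ mrad | | | | |
| $J\le$ | 0.23 | 0.23 | 0.29 | 0.35 |
| QBER $\le$ | $6.2\times10^{-7}$ | $2.8\times10^{-6}$ | $1.3\times10^{-5}$ | $6.0\times10^{-5}$ |

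The value of $b$ in [1] depends on the units taken for $R_d\Delta\lambda$, so we infer it from the reported results. Each collimated entry must have $\gamma_0\le\gamma\le M\gamma_0$. By (1) and (2), the four entries are consistent with a common $b$, and they confine it to $7.8\times10^5\le b\le1.1\times10^6\ \mathrm s^{-1}$.

Design A lowers the QBER more than 500-fold at every distance. At the inferred background, Theorem 1 shows that $Q^*$ is the exact infimum at 10 and 20 m. It is within factors of 1.25 and 1.57 of the infimum at 30 and 40 m. Moreover, the collimated designs of [1] have $\mathcal R\le M\gamma_0/(2\Delta t)$, so Design A raises their key rate at least 11-fold.

Design B changes only the FoV, and it already lowers the QBER at least 13-fold. Design C uses a 1 GHz clock and a gate at least eight times longer than the collimated gates of [1], yet its QBER is still lower at each distance. By (10) and (11), Design C is within 19% of the best QBER allowed by its hardware limits for every $b\ge10^7\ \mathrm s^{-1}$.

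Finally, suppose that a wide beam is prescribed. The arrival direction of an unscattered photon then depends on where it crosses the aperture. We therefore replace the conical FoV by a stop in the image plane of the transmitter. This *matched stop* accepts a ray if its backward extension meets $z=0$ within a distance $\delta$ of the launch circle. As in (1), the background count is proportional to the accepted measure of area times solid angle.

**Theorem 3.** *Consider the transmitter of [1], and let $L_1=\sqrt{L^2+(R+r_0)^2}$. Suppose that $\arctan[(R+r_0)/L]\le\theta_{0,\max}<\pi/2$ and $c_n\tau\ge L_1-L$. For every $b$, the matched stop with $(\Delta t,\Delta t')=(T,\tau)$ gives*

$$\lim_{\delta\to0}\mathrm{QBER}\le\mathcal Q\!\left(\frac{n_0\,\theta_{0,\max}L_1^2\,e^{\varsigma L_1}}{RL}\right). \tag{13}$$

*Conversely, with any stop and $\rho$ as in Lemma 2,*

$$\gamma\le\max(1,\Delta t'/T)\,e^{-\alpha L}\,\frac{\arcsin(\rho/L)}{\theta_{0,\max}}, \tag{14}$$

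*so every admissible timing has $\mathrm{QBER}\ge\mathcal Q\big(n_0\theta_{0,\max}e^{\alpha L}/\arcsin(\rho/L)\big)$.*

*Proof.* An unscattered photon hits the aperture when $L\tan\theta_0\in[-R-r_0,\,R-r_0]$. This range of $\theta_0$ has length at least $2RL/L_1^2$, and the paths have length at most $L_1$. All these photons pass the stop and the gate, so $\gamma\ge RLe^{-\varsigma L_1}/(\theta_{0,\max}L_1^2)$.

As $\delta\downarrow0$, the accepted rays decrease to those meeting the launch circle. This is a null set, so the background count tends to zero. Almost surely, no scattering point lies in the plane $z=0$. From any other point, the rays meeting the circle occupy zero solid angle. Since $p$ is a density, scattered photons give these rays zero weight. Their total weight is finite, so continuity from above gives $\gamma_I\to0$. This proves (13).

For (14), use the windows of Lemma 2. Changing $\theta_0$ rotates the whole path about the launch point, parallel to the meridian plane. The position at $S^*$ must lie in a ball of radius $\rho$ whose centre is in that plane, at distance at least $L$. This confines $\theta_0$ to a set of length at most $2\arcsin(\rho/L)$. Multiplying its probability by $e^{-\alpha L}$ and adding the windows gives (14). The QBER bound follows from $n\ge I_{dc}\Delta t$. ∎

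Table III evaluates (13) for the remaining sixteen entries of [1]. We keep each transmitter and set $T=\tau$ equal to its reported gate. Every entry improves at least eightfold.

**Table III.** Wide beams: QBER reported in [1] → bound (13).

| $r_0$ (cm), $\theta_{0,\max}$ | $L=10$ m ($\times10^{-6}$) | 20 m ($\times10^{-5}$) | 30 m ($\times10^{-4}$) | 40 m ($\times10^{-3}$) |
|---|---|---|---|---|
| 0.3, 20° | 9.80 → 0.18 | 16.0 → 0.33 | 12 → 0.38 | 6.6 → 0.43 |
| 3, 20° | 13.4 → 0.16 | 20.0 → 0.35 | 16 → 0.45 | 9.2 → 0.47 |
| 30, 20° | 2800 → 1.4 | 310 → 1.1 | 82 → 0.95 | 21 → 0.76 |
| 0.3, 45° | 9.78 → 0.35 | 16.3 → 0.66 | 15 → 1.1 | 9.1 → 1.1 |

We quote the wide-beam entries as printed, although we could not reconcile all of them with the stated model. For example, (14) gives $\mathrm{QBER}\ge1.8\times10^{-5}$ for the 45°, 10 m design of [1]. A correction in that direction would only enlarge the improvement.

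These results have two limitations. First, some gaps remain. For $b<b_0$ the optimum is known only within the factor in Theorem 1(c), which grows in turbid water. For a prescribed wide beam, our two bounds differ by a factor of about $e^{\beta L}\rho/R$. Second, like [1], we use ray optics without turbulence, pointing error, dead time or polarization misalignment. Design A and Table III are ideal limits of that model, while Designs B and C give guarantees at a nonzero FoV.

## V. Conclusions

In this paper, we have treated the transmitter, bit period, FoV and gate time of an underwater QKD link as a single optimization problem. The scattered signal gained by opening the receiver grows at most linearly in $w\Delta t'$, and the aperture caps it. Above an explicit background threshold, the lowest possible QBER is therefore (12). It is approached by a collimated beam with the narrowest FoV and the fastest timing, and the resulting ISI is explicitly bounded. At any background level, this design is within an explicit factor of the optimum in QBER and key rate. Together with the matched stop for wide beams, it improves all twenty configurations reported in [1].

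**Data availability.** No simulations or experiments were performed. All numbers are either quoted from [1] or evaluated from the formulas above.
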